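\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\St}{\mathbb S}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bmm}{\boldsymbol m}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\bH}{\boldsymbol H}
\newcommand{\bW}{\boldsymbol W}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bpsi}{\boldsymbol\psi}
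\newcommand{\bPhi}{\boldsymbol\Phi}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Periodic and Steady Motions of a Compressible Fluid\\ with Degenerate Viscosity: The Case without Drag}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the barotropic Navier--Stokes equations with viscosity proportional to the density, which include the viscous Saint-Venant system. The fluid occupies a smooth, bounded, convex domain in two or three dimensions, slips along the wall, and is driven by a body force of period $T$. We prove that a $T$-periodic weak solution exists for every $T>0$, every total mass, every size of the force and every adiabatic exponent $\gamma\ge1$. No drag, capillarity or singular pressure is added, and vacuum is allowed. The mean energy of the solution grows at most quadratically with the force, uniformly in $T$. Thus a viscosity that vanishes on vacuum is still enough to prevent resonance. If the force does not depend on time, we obtain a steady weak solution, again for arbitrary data.
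\end{abstract}

\section{Introduction}
A basic question about a dissipative fluid model is whether a time-periodic force admits a response of the same period, and whether this response stays bounded when the frequency approaches a natural one. Tides in a closed basin and a gas in a shaken vessel are typical examples. In the first of them the role of the density $\rho$ is played by the depth of the water. The viscosity is then proportional to $\rho$, and it vanishes wherever the force uncovers the bottom.

When the viscosity does not degenerate, there is a well developed theory. Small periodic solutions were found by Valli \cite{Va}. For forces of any size, Feireisl, Matu\v{s}\r{u}-Ne\v{c}asov\'a, Petzeltov\'a and Stra\v{s}kraba \cite{FMPS} constructed periodic weak solutions in a three-dimensional box with slip walls, for the pressure $a\rho^\gamma$ with $\gamma\ge9/5$. We refer to \cite{CT} for $\gamma>5/3$, and to \cite{FMNP,AF} for heat-conducting fluids and open systems. Steady weak solutions for large forces go back to Lions \cite{Li}, and are known for all $\gamma>1$ \cite{PW}.

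For degenerate viscosities, most of the literature concerns the initial-value problem. It rests on the entropy of Bresch and Desjardins \cite{BD1}, which propagates the $L^2$-norm of $\nabla\sqrt\rho$. The first existence results required drag terms or a ``cold'' pressure, singular at vacuum \cite{BD1,BD2,BDG}. These were later removed, in the absence of boundaries, by Vasseur and Yu \cite{VY} and Li and Xin \cite{LX}; see also \cite{LV,BVY}.

Much less is known about steady and periodic motions. Axmann, Mucha and Pokorn\'y \cite{AMP} obtained steady strong solutions of the equations studied here, under Navier's slip condition, provided that the total mass is \emph{large compared with the force}, so that the density is nearly constant. Chupin and Sart \cite{CS} considered steady weak solutions of a model with drag and cold pressure. Stevenson and Tice \cite{ST} constructed curves of steady solutions of positive depth for a shallow water system in the plane with drag and capillarity. To our knowledge, for the system without such additional terms, the existence of multi-dimensional periodic or steady solutions for arbitrary mass and force has remained open.

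There are two obstacles. First, the dissipation $\int\rho|\nabla\bu|^2$ does not control the kinetic energy $\int\rho|\bu|^2$: a drop surrounded by vacuum can translate at any speed and dissipate nothing. Hence there is no Poincar\'e inequality with which to absorb the work of the force. Second, there are no initial data from which a bound on $\nabla\sqrt\rho$ could be propagated. In fact, the Bresch--Desjardins entropy can be infinite even for a lake at rest; see Remark~\ref{rem:class}.

The aim of this paper is to overcome both obstacles when the fluid slips along the wall of a convex container. We show that a $T$-periodic weak solution exists for \emph{every} period, mass, viscosity and Lipschitz force, and for \emph{every} $\gamma\ge1$. Its mean energy and dissipation are bounded \emph{independently of the period}; see Theorem~\ref{th:main}. The same proof gives a steady solution when the force is steady; see Theorem~\ref{th:steady}.

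The main point is to recover the kinetic energy from a virial identity for the effective velocity $\bu+\nabla\log\rho$. The viscous stress in the equation for this field is skew-symmetric and exerts no traction on the wall. The position vector is therefore an admissible multiplier, although it is not tangent to the boundary. Testing over a period with a displacement field, in order to bound the part of the energy that is not dissipated, is a known device for partially damped systems; it is used in \cite{BGP} for the potential energy of a spring-mounted body. Our approximation combines mass diffusion, as in \cite{Ju,BDZ,AS}, with a vanishing cubic drag and cold pressure, as in \cite{VY,BD2}. The limit is taken by the renormalization in the velocity of Lacroix-Violet and Vasseur \cite{LV}, which we carry out up to the boundary and with no bound on $\nabla\sqrt\rho$.

The paper is organized as follows. Section~\ref{sec:form} contains the formulation, the definition of weak solution, the main theorem and an outline of its proof. In Section~\ref{sec:reg} we solve a regularized periodic problem. In Section~\ref{sec:est} we show that the dissipation controls the total energy, uniformly in the regularization. Section~\ref{sec:proof} completes the proof of the main theorem, and Section~\ref{sec:steady} treats steady forces.

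\section{Setting of the problem and main results}\label{sec:form}
Let $\Omega\subset\R^d$, $d=2,3$, be a bounded convex domain of class $C^\infty$, with outer unit normal $\bn$. We write $(\nabla\bv)_{ij}=\partial_jv_i$, $(\bv\otimes\bw)_{ij}=v_iw_j$, $(\Div\mathbb M)_i=\partial_j\mathbb M_{ij}$, and
\[
\D(\bv):=\tfrac12\big(\nabla\bv+(\nabla\bv)^\top\big),\qquad
\A(\bv):=\tfrac12\big(\nabla\bv-(\nabla\bv)^\top\big).
\]
Given $T>0$, we set $\St:=\R/T\mathbb Z$, $Q:=\St\times\Omega$ and $\Sigma:=\St\times\partial\Omega$, so that all functions on these sets are $T$-periodic. We look for a density $\rho\ge0$ and a velocity $\bu$ such that
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\partial_t\rho+\Div(\rho\bu)=0&&\text{in }Q,\\
&\partial_t(\rho\bu)+\Div(\rho\bu\otimes\bu)+\nabla p(\rho)=2\nu\Div\big(\rho\,\D(\bu)\big)+\rho\bff&&\text{in }Q,\\
&\bu\cdot\bn=0,\qquad \A(\bu)\bn=\boldsymbol0&&\text{on }\Sigma,\\
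&\textstyle\int_\Omega\rho=M&&\text{on }\St.
\end{aligned}\right.
\end{equation}
Here $p(\rho)=a\rho^\gamma$, with $\gamma\ge1$ and $a,\nu,M>0$. For $d=\gamma=2$ this is the viscous Saint-Venant system, and $\bff$ may include the slope of the bottom as well as a tidal force. The second boundary condition is the usual slip condition $\operatorname{curl}\bu\times\bn=\boldsymbol0$, which reads $\operatorname{curl}\bu=0$ if $d=2$.

We divide $\rho$ by $M/|\Omega|$ and $\bu$ by $2\nu$, and multiply $t$ by $2\nu$. This only changes $a$, $T$ and $\bff$ by constant factors. Hence we assume from now on that
\[
2\nu=1,\qquad M=|\Omega|.
\]

For vectors $\bv,\btau$ tangent to $\partial\Omega$, let $\II(\bv,\btau):=\bv\cdot(\btau\cdot\nabla)\bn$ be the second fundamental form. It is symmetric, and it is nonnegative because $\Omega$ is convex. Suppose that a field $\bv$ satisfies the boundary conditions in \eqref{NS}. Differentiating $\bv\cdot\bn=0$ along $\btau$, we find
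\begin{equation}\label{bdry}
\btau\cdot\partial_{\bn}\bv=\btau\cdot\D(\bv)\bn=-\II(\bv,\btau).
\end{equation}
Thus the slip condition is Navier's law with friction given by the curvature. Convexity is exactly the requirement that the wall cannot supply energy to the fluid.

\subsection{Effective-velocity formulation}\label{sec:eff}
The computations of this subsection are formal and serve only as a guide. Set
\[
P(\rho):=\frac{a(\rho^\gamma-\rho)}{\gamma-1}\quad\text{if }\gamma>1,\qquad P(\rho):=a\rho\log\rho\quad\text{if }\gamma=1,
\]
so that $\rho P''=p'$. Following \cite{BD1}, we add the gradient of the continuity equation to the momentum equation. The effective velocity $\bw:=\bu+\nabla\log\rho$ then solves
\begin{equation}\label{weq}
\partial_t(\rho\bw)+\Div(\rho\bw\otimes\bu)+\nabla p(\rho)=\Div\big(\rho\,\A(\bu)\big)+\rho\bff .
\end{equation}
Multiply \eqref{NS}$_2$ by $\bu$ and \eqref{weq} by $\bw$, add, and integrate over $Q$. The time derivatives disappear, and
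\begin{equation}\label{formal1}
\int_Q\Big(\rho|\nabla\bu|^2+\frac{4a}\gamma|\nabla\rho^{\gamma/2}|^2\Big)+\int_\Sigma\rho\,\II(\bu,\bu)=\int_Q\big(2\rho\bff\cdot\bu+\bff\cdot\nabla\rho\big).
\end{equation}
Next, multiply \eqref{weq} by $\bx$. Since $\A(\bu)$ is skew-symmetric and $\A(\bu)\bn=\boldsymbol0$, the viscous term contributes nothing, and
\begin{equation}\label{formal2}
\int_Q\rho|\bu|^2=\int_Q\big(\rho\Div\bu+\bx\cdot\nabla p(\rho)-\rho\bff\cdot\bx\big).
\end{equation}
By \eqref{formal1}, the dissipation grows at most like the square root of the kinetic energy. By \eqref{formal2}, the kinetic energy grows at most linearly with the dissipation, because $\nabla p=2a\rho^{\gamma/2}\nabla\rho^{\gamma/2}$. Hence both are bounded.

\subsection{Periodic weak solutions and the existence theorem}
We denote by $\|\cdot\|_q$ the norm of $L^q(\Omega)$, by $H^s$ the Sobolev spaces on $\Omega$, and by $\avg{z}:=T^{-1}\int_0^Tz\,\mathrm dt$ the time average. We put $\kappa:=(\gamma+1)/2$.

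The velocity is meaningful only where $\rho>0$, and we set it equal to zero elsewhere. Suppose that
\begin{equation}\label{class}
\rho^{\gamma/2}\in L^\infty(\St;L^2)\cap L^2(\St;H^1),\qquad
\sqrt\rho\,\bu\in L^\infty(\St;L^2),\qquad
\rho^\kappa\bu\in L^1(\St;W^{1,1}).
\end{equation}
Then $\nabla\bu$ is defined a.e.\ on $\{\rho>0\}$ by the product rule
\begin{equation}\label{grad}
\nabla(\rho^\kappa\bu)=\rho^\kappa\nabla\bu+\frac{2\kappa}\gamma\sqrt\rho\,\bu\otimes\nabla\rho^{\gamma/2}.
\end{equation}
Likewise, the trace of $\rho^{\gamma/2}$ defines $\rho\in L^\gamma(\Sigma)$, and the trace of $\rho^\kappa\bu$ then defines $\bu$ on $\Sigma\cap\{\rho>0\}$. We extend $\nabla\bu$ and the boundary value of $\bu$ by zero where $\rho=0$.

\begin{definition}\label{def:weak}
A pair $(\rho,\bu)$ is a \emph{$T$-periodic weak solution} of \eqref{NS} if the following hold.
\begin{enumerate}
\item[(i)] $\rho\ge0$, $\int_\Omega\rho(t)=|\Omega|$ for a.e.\ $t$, and \eqref{class} is satisfied.
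\item[(ii)] $\sqrt\rho\,\nabla\bu\in L^2(Q)$, $\bu\cdot\bn=0$ on $\Sigma$, and $\rho\,\II(\bu,\bu)\in L^1(\Sigma)$.
\item[(iii)] For all $\eta\in C^\infty(\overline Q)$, and all $\bphi\in C^\infty(\overline Q;\R^d)$ with $\bphi\cdot\bn=0$ on $\Sigma$,
\begin{gather}
\int_Q\big(\rho\,\partial_t\eta+\rho\bu\cdot\nabla\eta\big)=0,\label{weak1}\\
\int_Q\Big[\rho\bu\cdot\partial_t\bphi+\big(\rho\bu\otimes\bu-\rho\,\D(\bu)\big):\nabla\bphi+p(\rho)\Div\bphi+\rho\bff\cdot\bphi\Big]=\int_\Sigma\rho\,\II(\bu,\bphi).\label{weak2}
\end{gather}
\end{enumerate}
\end{definition}
The last integral converges by the Cauchy--Schwarz inequality for $\II$. A smooth weak solution with $\rho>0$ on $\overline Q$ solves \eqref{NS} classically, including both boundary conditions.

Our main result is the following.

\begin{theorem}\label{th:main}
Let $\gamma\ge1$, $a>0$ and $T>0$, and suppose that
\[
F:=\|\bff\|_{L^\infty(Q)}+\|\nabla\bff\|_{L^\infty(Q)}<\infty .
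\]
Then \eqref{NS} has a $T$-periodic weak solution. It satisfies
\begin{gather}
\frac1T\int_Q\Big(\rho|\bu|^2+\rho^\gamma+\rho|\nabla\bu|^2+|\nabla\rho^{\gamma/2}|^2\Big)+\frac1T\int_\Sigma\rho\,\II(\bu,\bu)\le C(1+F^2),\label{main1}\\
\operatorname*{ess\,sup}_{t\in\St}\int_\Omega\big(\rho|\bu|^2+\rho^\gamma\big)\le C(1+T)(1+F^2),\label{main2}
\end{gather}
where $C$ depends only on $\Omega$, $a$ and $\gamma$. It also satisfies the energy inequality
\begin{equation}\label{main3}
\int_Q\rho|\D(\bu)|^2+\int_\Sigma\rho\,\II(\bu,\bu)\le\int_Q\rho\bff\cdot\bu .
\end{equation}
\end{theorem}

\begin{remark}
The constant in \eqref{main1} does not depend on $T$. In this sense no frequency is resonant. The walls are essential for this conclusion. Indeed, take $\Omega=\R^d$ and $\bff=-\bx+\be_1\cos t$. The center of mass $\boldsymbol X$ of any sufficiently localized solution obeys $\ddot{\boldsymbol X}+\boldsymbol X=\be_1\cos t$, and is unbounded whatever the viscosity. We make no claim about uniqueness, non-convex domains or no-slip walls.
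\end{remark}

\begin{remark}\label{rem:class}
Definition~\ref{def:weak} does not require $\nabla\sqrt\rho\in L^2$, since this would exclude the simplest solutions. For $\gamma=2$ and $\bff=-G\be_1$, the state of rest is $\bu=\boldsymbol0$, $\rho=(c-Gx_1)_+/(2a)$, with $c$ fixed by the mass. If $G$ is large, the shoreline $x_1=c/G$ crosses $\Omega$, and $\nabla\sqrt\rho\notin L^2(\Omega)$.
\end{remark}

The proof of Theorem~\ref{th:main} has three stages. We first add the same operator $\eps(\Delta-1)$ to the equations for $\rho-1$ and $\rho\bu$. This is compatible with the equations for both $\bu$ and $\bw$. We also multiply the remaining spatial terms by a factor $\chi(t)$ that switches them off when the solution is large. Since $\chi$ does not depend on $\bx$, the identities of Section~\ref{sec:eff} keep their structure, and Schauder's theorem gives a strong periodic solution with positive density; see Proposition~\ref{prop:reg}. A rough estimate shows that $\chi=1$ outside a very small set of times; see Lemma~\ref{lem:diss}.

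The second stage is the uniform estimate. The regularization creates a normal stress on the wall which we cannot control, so $\bx$ is no longer an admissible multiplier. We make it tangent by a correction supported in a layer of width $\eps$. At this width, the errors due to convection and to the artificial viscosity are both bounded by the dissipation; see Lemma~\ref{lem:virial}.

Finally, we let $\eps\to0$. The estimates do not exclude concentrations in $\rho\bu\otimes\bu$. We therefore pass to the limit in the equation for a bounded truncation of $\bu$, and remove the truncation afterwards; see Section~\ref{sec:proof}.

\section{The regularized periodic problem}\label{sec:reg}
Let $\eps\in(0,1/8]$, and set
\[
\delta:=\eps^{12},\qquad P_\delta(\rho):=P(\rho)+\delta\rho^{-2},\qquad p_\delta(\rho):=p(\rho)-3\delta\rho^{-2},
\]
so that $\rho P_\delta''=p_\delta'$. Fix a smooth function $\theta:[0,\infty)\to[0,1]$ with $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$, and put $\theta(\infty):=0$.

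For $\rho\in H^2$ with $\min\rho>0$ and $\bmm\in H^1$, we write $\bu:=\bmm/\rho$ and $\sigma:=\log\rho$, and define
\begin{align*}
\cN(\rho,\bmm)&:=\|\rho\|_{H^2}+\|\bmm\|_{H^1}+(\min\rho)^{-1},\\
Y(\rho,\bmm)&:=\int_\Omega\Big(\rho|\nabla\bu|^2+\rho|\nabla^2\sigma|^2+(1+\rho)|\bu|^2+\delta\rho^{-3}\Big).
\end{align*}
If $\min\rho\le0$, we put $\cN:=\infty$. The first inequality in the next lemma is a version of one in \cite{Ju}.

\begin{lemma}\label{lem:Y}
Let $\rho\in H^2$ and $\bmm\in H^1$, with $\min\rho>0$, $\partial_{\bn}\rho=0$ and $\int_\Omega\rho=|\Omega|$. Then, with $C=C(\Omega)$,
\begin{equation}\label{bernis}
\int_\Omega\rho|\nabla\sigma|^4\le CY,\qquad \int_\Omega\rho|\nabla\sigma|^2\le CY^{1/2},\qquad \|\sqrt\rho\|_{H^2}^2\le C(1+Y).
\end{equation}
Moreover, there is $R=R(\Omega,\eps)\ge1$ such that $Y\le1/\delta$ implies $\cN\le R$.
\end{lemma}

\begin{proof}
Since $\partial_{\bn}\sigma=0$,
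\[
\int_\Omega\rho|\nabla\sigma|^4=-\int_\Omega\rho\Div\big(|\nabla\sigma|^2\nabla\sigma\big)\le C\Big(\int_\Omega\rho|\nabla\sigma|^4\Big)^{1/2}\Big(\int_\Omega\rho|\nabla^2\sigma|^2\Big)^{1/2}.
\]
This is the first inequality. The second follows by Cauchy--Schwarz, and the third from $\nabla^2\sqrt\rho=\sqrt\rho\,(\frac12\nabla^2\sigma+\frac14\nabla\sigma\otimes\nabla\sigma)$.

Now let $Y\le1/\delta$. Then $\sqrt\rho$ is bounded in $H^2$, and hence in $C^{1/2}(\overline\Omega)$, by some $L=L(\Omega,\eps)$. If $\rho$ attains its minimum $\rho_0$ at $\bx_0$, then $\rho(\bx)\le2\rho_0+2L^2|\bx-\bx_0|$. The interior cone condition gives $c,s_0>0$, depending on $\Omega$, with
\[
\delta^{-2}\ge\int_\Omega\rho^{-3}\ge c\int_0^{s_0}\frac{s^{d-1}\,\mathrm ds}{(\rho_0+L^2s)^3}.
\]
As $d\le3$, the last integral diverges when $\rho_0\to0$. Thus $\rho_0$ is bounded below, and so $\bu$ is bounded in $H^1$. Finally, $H^2$ is an algebra and acts on $H^1$ by multiplication. This bounds $\rho$ in $H^2$ and $\bmm$ in $H^1$.
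\end{proof}

With this $R$, we set
\[
\chi(t):=\theta\big(\cN(\rho(t),\bmm(t))/R\big),
\]
and consider the problem
\begin{equation}\label{reg}
\left\{
\begin{aligned}
&\partial_t\rho+\chi\Div\bmm=\eps\Delta\rho+\eps(1-\rho)&&\text{in }Q,\\
&\partial_t\bmm+\chi\Div(\bmm\otimes\bu)=\eps\Delta\bmm-\eps\bmm+\chi\bG_{\bu}&&\text{in }Q,\\
&\partial_{\bn}\rho=0,\qquad\bmm\cdot\bn=0,\qquad\A(\bmm)\bn=\boldsymbol0&&\text{on }\Sigma,
\end{aligned}\right.
\end{equation}
where
\[
\bG_{\bu}:=\Div\big(\rho\,\D(\bu)\big)-\nabla p_\delta(\rho)-\eps\rho|\bu|^2\bu+\rho\bff .
\]

\begin{proposition}\label{prop:reg}
Problem \eqref{reg} has a solution with $\rho\ge1/(2R)$, $\int_\Omega\rho(t)=|\Omega|$ for all $t$, and
\[
\rho\in C(\St;H^2)\cap L^2(\St;H^3)\cap H^1(\St;H^1),\qquad
\bmm\in C(\St;H^1)\cap L^2(\St;H^2)\cap H^1(\St;L^2).
\]
\end{proposition}

\begin{proof}
In this proof, constants may depend on $\eps$ and on all the data.

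\medbreak\noindent\textbf{The linear problem.}
We use the following classical facts; see \cite[Chapter 5]{Ta}. The vector Laplacian $-\Delta$, with domain $\{\bv\in H^2:\bv\cdot\bn=0,\ \A(\bv)\bn=\boldsymbol0\}$, is self-adjoint and nonnegative in $L^2$. It has compact resolvent, and its form domain is $\{\bv\in H^1:\bv\cdot\bn=0\}$. The gradients of the nonconstant Neumann eigenfunctions are eigenfields, and they span the subspace of gradients in $L^2$. Hence there is an orthonormal eigenbasis $(\bv_i)$, with eigenvalues $\lambda_i$, whose elements are either gradients or solenoidal. Since $\Div\D=\frac12(\Delta+\nabla\Div)$,
\[
-\Div\D(\bv_i)=c_i\lambda_i\bv_i,\qquad c_i\in\{\tfrac12,1\}.
\]
Let $V^s$, $s\in\R$, be the Hilbert scale with norms $\|(1-\Delta)^{s/2}\cdot\|_2$, and let $S^s$ be the analogous scale for the scalar Neumann Laplacian. By elliptic regularity and interpolation, $V^s\subset H^s$ for $0\le s\le2$, $S^s\subset H^s$ for $0\le s\le3$, and $S^s=H^s$ for $0\le s\le1$. Since $V^{1/2}\subset L^3$, we also have $L^{3/2}\subset V^{-1/2}$.

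In either scale, consider a diagonal system $\dot y_i+\alpha_i(t)y_i=H_i(t)$ on $\St$, where the $\alpha_i$ are continuous and $\eps(1+\lambda_i)\le\alpha_i\le2(1+\lambda_i)$. Its unique periodic solution is
\begin{equation}\label{duhamel}
y_i(t)=\int_0^\infty\exp\Big(-\int_{t-\tau}^t\alpha_i\Big)H_i(t-\tau)\,\mathrm d\tau .
\end{equation}
We have $(1+\lambda_i)^{15/16}e^{-\eps(1+\lambda_i)\tau}\le C\tau^{-15/16}e^{-\eps\tau/2}$, and the right-hand side is integrable in $\tau$. Therefore
\begin{equation}\label{lin1}
\|y\|_{L^\infty(\St;V^{s+15/8})}+\|\dot y\|_{L^\infty(\St;V^{s-1/8})}\le C\|H\|_{L^\infty(\St;V^s)}.
\end{equation}
Multiplying the $i$-th equation by $(1+\lambda_i)^{s+1}y_i$ and integrating over $\St$, we also get
\begin{equation}\label{lin2}
\|y\|_{L^2(\St;V^{s+2})}+\|\dot y\|_{L^2(\St;V^s)}\le C\|H\|_{L^2(\St;V^s)}.
\end{equation}
The same estimates hold in the scale $S^s$.

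\medbreak\noindent\textbf{The fixed point.}
Since $\rho\,\D(\bu)=\D(\bmm)-\frac12(\bu\otimes\nabla\rho+\nabla\rho\otimes\bu)$, we can write
\[
\bG_{\bu}-\Div(\bmm\otimes\bu)=\Div\D(\bmm)+\bH,
\]
with
\[
\bH:=-\Div\big(\bmm\otimes\bu+\tfrac12\bu\otimes\nabla\rho+\tfrac12\nabla\rho\otimes\bu\big)-\nabla p_\delta(\rho)-\eps\rho|\bu|^2\bu+\rho\bff .
\]
If $\cN\le2R$, then $\rho$ is bounded above and below. With $U:=|\bmm|+|\nabla\rho|$, we then have
\begin{equation}\label{Hbound}
|\bH|\le C\big(1+U^3+U(|\nabla\bmm|+|\nabla^2\rho|)\big).
\end{equation}
Let $X:=C(\St;S^2\times V^1)$. For $(\rho,\bmm)\in X$ we define $\chi$ as above, and put $\chi\bH:=\boldsymbol0$ when $\chi=0$. By \eqref{Hbound}, H\"older's inequality and $H^1\subset L^6$, the map $(\rho,\bmm)\mapsto(\chi,\chi\bH)$ is continuous from $X$ into $C(\St)\times L^\infty(\St;L^{3/2})$, and its range is bounded. Define $\mathsf F(\rho,\bmm):=(\tilde\rho,\tilde\bmm)$ by solving, in this order,
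\[
\partial_t\tilde\bmm+\eps(1-\Delta)\tilde\bmm-\chi\Div\D(\tilde\bmm)=\chi\bH,\qquad
\partial_t\tilde\rho+\eps(1-\Delta)\tilde\rho=\eps-\chi\Div\tilde\bmm ,
\]
understood as diagonal systems in the two eigenbases.

By \eqref{lin1}, $\tilde\bmm$ is bounded in $L^\infty(\St;V^{11/8})$, uniformly over $X$. Hence $\Div\tilde\bmm$ is bounded in $L^\infty(\St;S^{3/8})$, and $\tilde\rho$ in $L^\infty(\St;S^{9/4})$. Together with the bounds on the time derivatives and the Arzel\`a--Ascoli theorem, this shows that $\mathsf F(X)$ is relatively compact in $X$. By \eqref{duhamel}, each coefficient of $\tilde\bmm$ depends continuously on $(\rho,\bmm)$. By compactness, so does $\tilde\bmm$, and then so does $\tilde\rho$. Schauder's theorem yields a fixed point $(\rho,\bmm)$.

\medbreak\noindent\textbf{Regularity, mass and positivity.}
At the fixed point, $\bmm$ and $\nabla\rho$ belong to $L^\infty(\St;H^{5/4})$. Since $H^{5/4}\subset L^{12}$ and $H^{1/4}\subset L^{12/5}$, \eqref{Hbound} gives $\chi\bH\in L^\infty(\St;L^2)$. The stated regularity follows from \eqref{lin2}, applied to $\bmm$ with $s=0$ and then to $\rho$ with $s=1$.

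Integrating \eqref{reg}$_1$ over $\Omega$ gives $\ddt\int_\Omega(\rho-1)=-\eps\int_\Omega(\rho-1)$. By periodicity, $\int_\Omega\rho=|\Omega|$.

Finally, let $I$ be the open set of times at which $\min\rho<1/(2R)$. On $I$ we have $\chi=0$, so $\rho$ solves $\partial_t\rho=\eps\Delta\rho+\eps(1-\rho)$ with Neumann condition. If $I=\St$, then $\rho\equiv1$, which is absurd. Otherwise, $\min\rho=1/(2R)$ at the left endpoint of any component of $I$, and the maximum principle gives $\rho\ge1/(2R)$ on that component. Hence $I$ is empty, and $(\rho,\bmm)$ solves \eqref{reg}.
\end{proof}

\section{Control of the total energy by the dissipation}\label{sec:est}
In this section $(\rho,\bmm)$ is a solution given by Proposition~\ref{prop:reg}, and $C$ depends only on $\Omega$, $a$ and $\gamma$. We put $\Lambda:=1+F^2$. We assume that $\eps\le1/\Lambda$, and that $\eps$ is smaller than a constant depending only on $\Omega$, $a$ and $\gamma$. We write
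\[
\bw:=\bu+\nabla\sigma,\qquad g:=\rho^{\gamma/2},\qquad h:=\sqrt\delta/\rho ,
\]
so that
\begin{equation}\label{gh}
p_\delta(\rho)=ag^2-3h^2,\qquad P_\delta''(\rho)|\nabla\rho|^2=\frac{4a}\gamma|\nabla g|^2+6|\nabla h|^2 .
\end{equation}
Both $\bu$ and $\bw$ belong to $L^\infty(\St;H^1)\cap L^2(\St;H^2)\cap H^1(\St;L^2)$, which justifies the computations below. Moreover,
\[
\A(\bw)=\A(\bu),\qquad \A(\bmm)=\rho\,\A(\bu)+\tfrac12(\bu\otimes\nabla\rho-\nabla\rho\otimes\bu).
\]
Hence $\bu$ and $\bw$ satisfy the boundary conditions in \eqref{NS}, and \eqref{bdry} applies to both.

Add the gradient of \eqref{reg}$_1$ to \eqref{reg}$_2$, and use $\nabla\Div(\rho\bu)=\Div\big(\nabla\rho\otimes\bu+\rho(\nabla\bu)^\top\big)$. We find that $\bW:=\rho\bw=\bmm+\nabla\rho$ solves
\begin{equation}\label{regW}
\begin{aligned}
&\partial_t\bW+\chi\Div(\bW\otimes\bu)=\eps\Delta\bW-\eps\bW+\chi\bG_{\bw},\\
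&\bG_{\bw}:=\Div\big(\rho\,\A(\bu)\big)-\nabla p_\delta(\rho)-\eps\rho|\bu|^2\bu+\rho\bff .
\end{aligned}
\end{equation}
Introduce the mass flux $\bj:=\chi\rho\bu-\eps\nabla\rho$, which is tangent to $\partial\Omega$. Then, for $\bv\in\{\bu,\bw\}$,
\begin{equation}\label{noncons}
\partial_t\rho+\Div\bj=\eps(1-\rho),\qquad
\rho\,\partial_t\bv+(\bj\cdot\nabla)\bv=\eps\Div(\rho\nabla\bv)-\eps\bv+\chi\bG_{\bv}.
\end{equation}

We define the dissipation, the mean kinetic energy and the set of exceptional times by
\begin{gather*}
\cD(t):=\chi\int_\Omega\Big(\rho|\nabla\bu|^2+|\nabla g|^2+|\nabla h|^2+\eps\rho|\bu|^4\Big)+\chi\int_{\partial\Omega}\rho\,\II(\bu,\bu)+\eps Y,\\
K:=\avg{\chi\int_\Omega\rho|\bu|^2},\qquad B:=\{t\in\St:\chi(t)<1\}.
\end{gather*}
The set $\{\rho\le2\}$ has measure at least $|\Omega|/2$. Poincar\'e's inequality for $(g-2^{\gamma/2})_+$ therefore gives
\begin{equation}\label{poinc}
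\|g\|_{H^1}\le C(1+\|\nabla g\|_2).
\end{equation}

The first lemma is the counterpart of \eqref{formal1}.

\begin{lemma}\label{lem:diss}
We have
\begin{equation}\label{DK}
\avg\cD\le C\big(\Lambda+FK^{1/2}\big),
\end{equation}
and
\begin{equation}\label{rough}
\avg Y\le C\eps^{-3},\qquad |B|\le CT\eps^9,\qquad \avg{\|h\|_2^2}\le C\eps^2 .
\end{equation}
\end{lemma}

\begin{proof}
Multiply the first equation in \eqref{noncons} by $P_\delta'(\rho)$. Since $\int_\Omega(\rho-1)=0$,
\[
\ddt\int_\Omega P_\delta(\rho)+\eps\Theta=\chi\int_\Omega\bu\cdot\nabla p_\delta(\rho),\qquad
\Theta:=\int_\Omega\Big[P_\delta''(\rho)|\nabla\rho|^2+(\rho-1)\big(P_\delta'(\rho)-P_\delta'(1)\big)\Big].
\]
By convexity, $\Theta\ge0$. Also $2(\rho-1)(1-\rho^{-3})\ge\rho^{-3}-8$, as one sees by treating $\rho\le1/2$ and $\rho\ge1/2$ separately. Hence
\begin{equation}\label{Theta}
\Theta\ge\delta\int_\Omega(\rho^{-3}-8).
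\end{equation}
Multiplying the second equation in \eqref{noncons} by $\bv$ and using \eqref{bdry}, we obtain
\begin{gather*}
\ddt\int_\Omega\tfrac12\rho|\bv|^2+\eps J(\bv)=\chi\int_\Omega\bG_{\bv}\cdot\bv,\\
J(\bv):=\int_\Omega\Big(\rho|\nabla\bv|^2+\tfrac12(1+\rho)|\bv|^2\Big)+\int_{\partial\Omega}\rho\,\II(\bv,\bv).
\end{gather*}
Set $E_{\bv}:=\int_\Omega\big(\frac12\rho|\bv|^2+P_\delta(\rho)\big)$. For $\bv=\bu$, the two identities give
\begin{equation}\label{energy}
\ddt E_{\bu}+\eps\big(J(\bu)+\Theta\big)+\chi\int_\Omega\big(\rho|\D(\bu)|^2+\eps\rho|\bu|^4\big)+\chi\int_{\partial\Omega}\rho\,\II(\bu,\bu)=\chi\int_\Omega\rho\bff\cdot\bu .
\end{equation}
For $\bv=\bw$, they give
\begin{multline}\label{BD}
\ddt E_{\bw}+\eps\big(J(\bw)+\Theta\big)+\chi\int_\Omega\Big(\rho|\A(\bu)|^2+P_\delta''(\rho)|\nabla\rho|^2+\eps\rho|\bu|^4\Big)\\
=\chi\int_\Omega\Big(\rho\bff\cdot\bu+\bff\cdot\nabla\rho-\eps|\bu|^2\bu\cdot\nabla\rho\Big).
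\end{multline}

We estimate the last two terms. First,
\[
-\eps\int_\Omega|\bu|^2\bu\cdot\nabla\rho=\eps\int_\Omega\rho\Div(|\bu|^2\bu)\le\eps\int_\Omega\rho|\bu|^4+4\eps\int_\Omega\rho|\nabla\bu|^2,
\]
where $4\eps\le1/2$. Second,
\[
\Big|\int_\Omega\bff\cdot\nabla\rho\Big|\le CF(1+\|\nabla g\|_2).
\]
For $\gamma\le2$, this follows from $\nabla\rho=\frac2\gamma\rho^{1-\gamma/2}\nabla g$ and $\rho^{2-\gamma}\le1+\rho$. For $\gamma>2$, we integrate by parts and use $\rho\le1+g$, the trace theorem and \eqref{poinc}.

Now add \eqref{energy} and \eqref{BD} and average over $\St$. Using \eqref{gh}, \eqref{Theta} and $\nabla^2\sigma=\nabla\bw-\nabla\bu$, we get
\[
\avg\cD\le C\big(1+FK^{1/2}+F+F\avg\cD^{1/2}\big),
\]
which implies \eqref{DK}.

Since $K\le\avg Y\le\avg\cD/\eps$, \eqref{DK} gives $\avg\cD\le C\Lambda/\eps\le C\eps^{-2}$. This proves the first bound in \eqref{rough}. By Lemma~\ref{lem:Y}, $Y>1/\delta$ on $B$, so that $|B|\le T\delta\avg Y\le CT\eps^9$. Finally, by H\"older's inequality,
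\[
\avg{\|h\|_2^2}\le C\delta\avg{\int_\Omega\rho^{-3}}^{2/3}\le C\delta^{1/3}\avg Y^{2/3}\le C\eps^2 .\qedhere
\]
\end{proof}

The next lemma is the counterpart of \eqref{formal2}. It takes the place of the missing Poincar\'e inequality.

\begin{lemma}\label{lem:virial}
We have $K\le C\big(1+F+\avg\cD\big)$.
\end{lemma}

\begin{proof}
\textbf{The multiplier.}
Let $\ell(\bx):=\operatorname{dist}(\bx,\partial\Omega)$ and $\Omega_\eps:=\{\bx\in\Omega:\ell(\bx)<\eps\}$. Extend $\bn$ smoothly to $\overline\Omega$ so that $\bn=-\nabla\ell$ near $\partial\Omega$. Integration along the normals gives, for $z\in H^1$,
\begin{equation}\label{layer}
\|z\|_{L^2(\Omega_\eps)}\le C\eps^{1/2}\|z\|_{H^1},\qquad\text{and}\qquad
\|z\|_{L^2(\Omega_\eps)}\le C\eps\|z\|_{H^1}\ \text{ if }z|_{\partial\Omega}=0 .
\end{equation}
Fix a smooth function $\zeta$ on $[0,\infty)$, supported in $[0,1)$, with $\zeta(0)=0$ and $\zeta'(0)=1$. Define
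\[
\phi(\bx):=\tfrac12|\bx|^2+\eps\,(\bx\cdot\bn)\,\zeta(\ell/\eps).
\]
Then $\partial_{\bn}\phi=0$ on $\partial\Omega$, $|\nabla\phi|\le C$, and
\begin{equation}\label{hess}
\Big|\nabla^2\phi-\mathbb I-\eps^{-1}(\bx\cdot\bn)\,\zeta''(\ell/\eps)\,\bn\otimes\bn\Big|\le C\,\mathbf 1_{\Omega_\eps}.
\end{equation}

We multiply \eqref{regW} by $\nabla\phi$. If $\mathbb M$ is skew-symmetric and $\mathbb M\bn=\boldsymbol0$ on $\partial\Omega$, then $\int_\Omega\Div\mathbb M\cdot\nabla\phi=0$. This applies to $\rho\,\A(\bu)$ and to $\A(\bW)=\A(\bmm)$. Since $\Delta=\nabla\Div+2\Div\A$ and $\int_\Omega\Div\bW=0$, it follows that
\[
\int_\Omega\Delta\bW\cdot\nabla\phi=-\int_\Omega(\Delta\phi-d)\Div\bW .
\]
Averaging over $\St$, we obtain
\begin{multline*}
\avg{\chi\int_\Omega\rho\bw\otimes\bu:\nabla^2\phi}
=\avg{\chi\int_\Omega\big(\nabla p_\delta(\rho)+\eps\rho|\bu|^2\bu-\rho\bff\big)\cdot\nabla\phi}\\
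+\eps\avg{\int_\Omega\big(\bW\cdot\nabla\phi+(\Delta\phi-d)\Div\bW\big)}.
\end{multline*}
Moreover, $\int_\Omega\rho\bw\cdot\bu=\int_\Omega\rho|\bu|^2-\int_\Omega\rho\Div\bu$. In view of \eqref{hess}, we conclude that
\begin{equation}\label{Ksplit}
K\le C\avg{I_1+I_2+I_3},
\end{equation}
where
\begin{align*}
I_1&:=\chi\int_\Omega\Big(\rho|\nabla\bu|+|\nabla p_\delta(\rho)|+\eps\rho|\bu|^3+\rho|\bff|\Big)+\eps\|\bW\|_1,\\
I_2&:=\chi\int_{\Omega_\eps}\Big(\rho|\bu||\bw|+\eps^{-1}\rho\,|\bu\cdot\bn|\,|\bw\cdot\bn|\Big),\qquad
I_3:=\int_{\Omega_\eps}|\Div\bW| .
\end{align*}

\medbreak\noindent\textbf{The bulk terms.}
By \eqref{gh}, $\|\nabla p_\delta(\rho)\|_1\le C(\|g\|_{H^1}^2+\|h\|_{H^1}^2)$. By \eqref{bernis}, $\|\bW\|_1\le C(1+Y)$. Using Young's inequality, \eqref{poinc} and the last bound in \eqref{rough}, we get
\begin{equation}\label{I1}
\avg{I_1}\le C\big(1+F+\avg\cD\big).
\end{equation}

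\medbreak\noindent\textbf{Convection in the layer.}
Put $r:=\sqrt\rho$, $\bq:=\sqrt\rho\,\bu$ and $Z:=\|\bq\|_{H^1}+\|r\|_{H^2}$. We have $\nabla\bq=\sqrt\rho\,(\nabla\bu+\frac12\bu\otimes\nabla\sigma)$. Hence \eqref{bernis} gives $Z^2\le C\big(1+Y+\int_\Omega\rho|\bu|^4\big)$, and therefore
\begin{equation}\label{Z}
\eps\chi Z^2\le C(1+\cD).
\end{equation}
Now $\sqrt\rho\,\bw=\bq+2\nabla r$, and both $\bq\cdot\bn$ and $\nabla r\cdot\bn$ vanish on $\partial\Omega$. We apply the first inequality in \eqref{layer} to the first term of $I_2$, and the second inequality to the second term. This yields
\begin{equation}\label{I2}
I_2\le C\eps\chi Z^2\le C(1+\cD).
\end{equation}

\medbreak\noindent\textbf{Artificial viscosity in the layer.}
We write
\[
\Div\bW=r\,\omega+2\bq\cdot\nabla r,\qquad \omega:=\sqrt\rho\,\big(\Div\bw+|\nabla\sigma|^2\big).
\]
By \eqref{bernis}, $\|\omega\|_2\le CY^{1/2}$. Since $\rho\le1+g^2$, \eqref{layer} and \eqref{poinc} give $\int_{\Omega_\eps}\rho\le C\eps(1+\|\nabla g\|_2^2)$.

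If $t\notin B$, then $\chi=1$, and \eqref{layer} and \eqref{Z} give
\[
I_3\le C\big(1+\|\nabla g\|_2^2\big)^{1/2}(\eps Y)^{1/2}+C\eps Z^2\le C(1+\cD).
\]
If $t\in B$, we use only $\|r\|_2\le C$, $\|\bq\|_2\le Y^{1/2}$ and $\|\nabla r\|_2\le CY^{1/4}$. These give $I_3\le C(1+Y)^{3/4}$. By H\"older's inequality and \eqref{rough},
\[
\avg{\mathbf 1_BI_3}\le C\big(|B|/T\big)^{1/4}\avg{1+Y}^{3/4}\le C\eps^{9/4}\eps^{-9/4}=C .
\]
Thus $\avg{I_3}\le C(1+\avg\cD)$. Together with \eqref{Ksplit}, \eqref{I1} and \eqref{I2}, this proves the lemma.
\end{proof}

\begin{proposition}\label{prop:unif}
The solutions of the regularized problem satisfy
\begin{equation}\label{unif}
K+\avg\cD\le C\Lambda,\qquad \max_{t\in\St}E_{\bu}(t)\le C(1+T)\Lambda .
\end{equation}
\end{proposition}

\begin{proof}
Insert Lemma~\ref{lem:virial} into \eqref{DK}. Young's inequality gives $\avg\cD\le C\Lambda$, and then $K\le C\Lambda$.

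Next, $0\le\int_\Omega P(\rho)\le C\|g\|_{H^1}^2$. The lower bound is Jensen's inequality. The upper bound is clear for $\gamma>1$. For $\gamma=1$ it follows from $\rho\log\rho\le Cg^{10/3}$, $\|g\|_{10/3}^{10/3}\le\|g\|_2^{4/3}\|g\|_6^2$ and $\|g\|_2^2=|\Omega|$.

Using \eqref{poinc} and \eqref{rough}, we deduce that $\avg{\chi E_{\bu}}\le C\Lambda$, and that $\avg\chi\ge1/2$ for small $\eps$. Hence $\min E_{\bu}\le C\Lambda$. By \eqref{energy} and periodicity,
\[
\max E_{\bu}\le\min E_{\bu}+\int_Q\chi\rho|\bff||\bu|\le C\Lambda+CTFK^{1/2}\le C(1+T)\Lambda .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}
We now let $\eps\to0$ along a sequence, and mark the regularized solutions with the index $\eps$. Subsequences are not relabeled, and constants may depend on $T$ and $F$. We first construct a limit with the properties (i) and (ii) of Definition~\ref{def:weak}, and then show that it solves the equations.

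\subsection{Step 1: Compactness in the domain and on the boundary}
For $k\in\mathbb N$, $s>0$ and $\bv\in\R^d$, set
\[
\vartheta_k(s):=\theta(s/k)\big(1-\theta(2ks)\big),\qquad \bPhi_k(\bv):=\theta(|\bv|/k)\,\bv .
\]
The function $\vartheta_k$ has compact support in $(0,\infty)$ and equals $1$ on $[1/k,k]$. The Jacobian matrix $\bPhi_k'$ is symmetric. With $C$ independent of $k$,
\begin{equation}\label{trunc}
|s\,\vartheta_k'(s)|\le C,\qquad|\bPhi_k'|\le C,\qquad|\bPhi_k''|\le C/k .
\end{equation}

Let $\cC$ be the class of $C^1$ functions $b(s,\bv)$ that are bounded together with their gradient, and vanish for $s$ outside a compact subset of $(0,\infty)$. By \eqref{unif} and \eqref{poinc}, the function $\tilde g_\eps:=\sqrt{\chi_\eps}\,g_\eps$ is bounded in $L^\infty(\St;L^2)\cap L^2(\St;H^1)$, and the tensor $\T_\eps:=\sqrt{\chi_\eps\rho_\eps}\,\nabla\bu_\eps$ is bounded in $L^2(Q)$. For $b\in\cC$,
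\begin{equation}\label{chain}
\partial_j\big[\sqrt{\chi_\eps}\,b(\rho_\eps,\bu_\eps)\big]
=\frac2\gamma\rho_\eps^{1-\gamma/2}\,\partial_sb(\rho_\eps,\bu_\eps)\,\partial_j\tilde g_\eps
+\rho_\eps^{-1/2}\,\partial_{v_i}b(\rho_\eps,\bu_\eps)\,(\T_\eps)_{ij}.
\end{equation}
Hence $\sqrt{\chi_\eps}\,b(\rho_\eps,\bu_\eps)$ is bounded in $L^2(\St;H^1)$.

\medbreak\noindent\textbf{Convergence in $Q$.}
Let $z_\eps:=(\rho_\eps,\bmm_\eps)$. Since $P$ is superlinear, \eqref{unif} shows that $\rho_\eps$ is equi-integrable on $Q$. The same holds for $\bmm_\eps$, because $\int_A|\bmm_\eps|\le C(\int_A\rho_\eps)^{1/2}$ for every measurable $A\subset Q$. Put
\[
z_{\eps,k}:=\sqrt{\chi_\eps}\,\vartheta_k(\rho_\eps)\,\big(\rho_\eps,\rho_\eps\bPhi_k(\bu_\eps)\big).
\]
For fixed $k$, this is bounded in $L^2(\St;H^1)$. It differs from $z_\eps$ only where $t\in B_\eps$, or $\rho_\eps\notin[1/k,k]$, or $|\bu_\eps|>k$. We have $|B_\eps|\to0$ and $\int_{\{|\bu_\eps|>k\}}\rho_\eps\le C/k^2$. Together with equi-integrability, this gives
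\[
\lim_{k\to\infty}\limsup_{\eps\to0}\|z_\eps-z_{\eps,k}\|_{L^1(Q)}=0 .
\]
Let $\Omega'\Subset\Omega$, and let $\mathcal J_\tau$ denote mollification in $\bx$ at scale $\tau$. It follows that
\[
\lim_{\tau\to0}\limsup_{\eps\to0}\|z_\eps-\mathcal J_\tau z_\eps\|_{L^1(\St\times\Omega')}=0 .
\]
By \eqref{reg} and \eqref{unif}, $\partial_tz_\eps$ is a sum of space derivatives, of order at most two, of functions bounded in $L^1(Q)$. So, for fixed $\tau$, $\mathcal J_\tau z_\eps$ is bounded in $W^{1,1}(\St\times\Omega')$. Consequently $z_\eps$ is relatively compact in $L^1(\St\times\Omega')$ and, by equi-integrability, in $L^1(Q)$. We may thus assume that
\[
\rho_\eps\to\rho,\quad\bmm_\eps\to\bmm\quad\text{in }L^1(Q)\text{ and a.e.},\qquad
\chi_\eps\to1\quad\text{a.e.},\qquad\T_\eps\rightharpoonup\T\quad\text{in }L^2(Q).
\]
In particular, $\int_\Omega\rho(t)=|\Omega|$ for a.e.\ $t$. Fatou's lemma, applied to $|\bmm_\eps|^2/\rho_\eps$, shows that $\bmm=\boldsymbol0$ a.e.\ on $\{\rho=0\}$. We set $\bu:=\bmm/\rho$ on $\{\rho>0\}$ and $\bu:=\boldsymbol0$ elsewhere. Then $\bu_\eps\to\bu$ a.e.\ on $\{\rho>0\}$, and \eqref{main2} follows from \eqref{unif} and Fatou's lemma.

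Let $g:=\rho^{\gamma/2}$. By interpolation, $\tilde g_\eps$ is bounded in $L^{10/3}(Q)$. Therefore, for every $b\in\cC$,
\begin{equation}\label{conv}
\tilde g_\eps\to g,\qquad\sqrt{\chi_\eps}\,b(\rho_\eps,\bu_\eps)\to b(\rho,\bu),\qquad\text{strongly in }L^2(Q),\text{ weakly in }L^2(\St;H^1).
\end{equation}
Here no convergence of $\bu_\eps$ is needed on $\{\rho=0\}$, since $b$ vanishes for small $s$.

\medbreak\noindent\textbf{Convergence on $\Sigma$.}
By the trace inequality
\[
\|z\|_{L^2(\Sigma)}^2\le C\|z\|_{L^2(Q)}\|z\|_{L^2(\St;H^1)},
\]
the traces of the functions in \eqref{conv} converge strongly in $L^2(\Sigma)$. Since $\chi_\eps\rho_\eps\le1+\tilde g_\eps^2$, we may assume that
\begin{equation}\label{convS1}
\chi_\eps\rho_\eps\to\rho\quad\text{in }L^1(\Sigma)\text{ and a.e.\ on }\Sigma .
\end{equation}
Now choose $b=\vartheta_k(s)\,\bv/\sqrt{1+|\bv|^2}$, $k\in\mathbb N$. Along a diagonal subsequence, $\bu_\eps/\sqrt{1+|\bu_\eps|^2}$ converges a.e.\ on $\Sigma\cap\{\rho>0\}$. On the other hand,
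\[
\chi_\eps\big(|\rho_\eps^\kappa\bu_\eps|+|\nabla(\rho_\eps^\kappa\bu_\eps)|\big)\le C\Big(\tilde g_\eps|\T_\eps|+\sqrt{\rho_\eps}\,|\bu_\eps|\big(\tilde g_\eps+|\nabla\tilde g_\eps|\big)\Big),
\]
and the right-hand side is bounded in $L^1(Q)$. Hence $\chi_\eps\rho_\eps^\kappa\bu_\eps$ is bounded in $L^1(\Sigma)$. By Fatou's lemma, $\liminf|\bu_\eps|<\infty$ a.e.\ on $\Sigma\cap\{\rho>0\}$. We conclude that
\begin{equation}\label{convS2}
\bu_\eps\to\bu_\Sigma\quad\text{a.e.\ on }\Sigma\cap\{\rho>0\}
\end{equation}
for some finite tangent field $\bu_\Sigma$, which we extend by zero. For each $b\in\cC$, the trace of $b(\rho,\bu)$ is then $b(\rho,\bu_\Sigma)$.

\medbreak\noindent\textbf{Identification of the gradient and of the trace.}
The coefficients of $\partial_j\tilde g_\eps$ and $\T_\eps$ in \eqref{chain} converge boundedly a.e. So \eqref{chain} holds in the limit, with $(1,\rho,\bu,g,\T)$ in place of $(\chi_\eps,\rho_\eps,\bu_\eps,\tilde g_\eps,\T_\eps)$. We apply it to $b_k:=s^\kappa\vartheta_k(s)\bPhi_k(\bv)$. By \eqref{trunc},
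\[
|b_k(\rho,\bu)|+|\nabla b_k(\rho,\bu)|\le C\Big(g|\T|+\sqrt\rho\,|\bu|\big(g+|\nabla g|\big)\Big)\in L^1(Q).
\]
By dominated convergence, $b_k(\rho,\bu)\to\rho^\kappa\bu$ in $L^1(\St;W^{1,1})$ as $k\to\infty$, and
\[
\nabla(\rho^\kappa\bu)=g\,\T+\frac{2\kappa}\gamma\sqrt\rho\,\bu\otimes\nabla g,\qquad(\rho^\kappa\bu)|_\Sigma=\rho^\kappa\bu_\Sigma .
\]
Thus \eqref{class} holds. Comparing with \eqref{grad}, we see that $\T=\sqrt\rho\,\nabla\bu$ on $\{\rho>0\}$. Moreover, $\bu_\Sigma$ is the boundary value of $\bu$.

Estimate \eqref{main1} now follows from \eqref{unif} and \eqref{poinc}, by weak lower semicontinuity and Fatou's lemma. In the same way, \eqref{main3} follows from \eqref{energy} integrated over $\St$. In particular, conditions (i) and (ii) of Definition~\ref{def:weak} hold.

\subsection{Step 2: Passage to the limit in the equations}
By \eqref{bernis} and the trace theorem in $W^{1,1}$,
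\[
\int_\Omega\big(|\nabla\rho_\eps|+\rho_\eps|\nabla\bu_\eps|\big)+\int_{\partial\Omega}\rho_\eps\le C(1+Y_\eps)^{1/2}.
\]
Since $\eps\avg{Y_\eps}\le C$, and in view of the last bound in \eqref{rough}, we obtain
\begin{equation}\label{small}
\eps\int_Q\big(1+\rho_\eps+|\nabla\rho_\eps|+\rho_\eps|\nabla\bu_\eps|\big)+\eps\int_\Sigma\rho_\eps+\int_Q\chi_\eps|\nabla h_\eps^2|\le C\eps^{1/2}.
\end{equation}
Testing \eqref{reg}$_1$ with $\eta$ and letting $\eps\to0$ therefore gives \eqref{weak1}.

It remains to prove \eqref{weak2}. Fix $\bphi$ as in Definition~\ref{def:weak}; constants may now depend on it. For $k\in\mathbb N$, set
\[
\bpsi_\eps:=\bPhi_k'(\bu_\eps)\bphi
=\theta(|\bu_\eps|/k)\,\bphi+\theta'(|\bu_\eps|/k)\,\frac{\bu_\eps\cdot\bphi}{k|\bu_\eps|}\,\bu_\eps .
\]
This field is bounded, tangent to $\partial\Omega$, and zero where $|\bu_\eps|\ge2k$. By \eqref{trunc},
\begin{equation}\label{gradpsi}
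\big|\nabla\bpsi_\eps-\bPhi_k'(\bu_\eps)\nabla\bphi\big|\le\frac Ck|\nabla\bu_\eps| .
\end{equation}
We multiply the second equation in \eqref{noncons}, with $\bv=\bu_\eps$, by $\bpsi_\eps$, and use the first equation and \eqref{bdry}. Dropping the index $\eps$ for the moment, we find
\begin{multline*}
-\int_Q\Big[\rho\,\bPhi_k(\bu)\cdot\partial_t\bphi+\bPhi_k(\bu)\otimes\bj:\nabla\bphi+\eps(1-\rho)\bPhi_k(\bu)\cdot\bphi\Big]\\
=-\int_Q\rho\big(\chi\D(\bu)+\eps\nabla\bu\big):\nabla\bpsi-\int_\Sigma(\chi+\eps)\rho\,\II(\bu,\bpsi)\\
+\int_Q\Big[\chi\big(\rho\bff-\nabla p_\delta(\rho)-\eps\rho|\bu|^2\bu\big)-\eps\bu\Big]\cdot\bpsi .
\end{multline*}
By \eqref{gradpsi}, replacing $\nabla\bpsi$ with $\bPhi_k'(\bu)\nabla\bphi$ produces an error of at most
\[
\frac Ck\int_Q(\chi+\eps)\rho|\nabla\bu|^2\le\frac Ck .
\]
After this replacement, every term containing a factor $\eps$ or $\delta$ is bounded by $C_k\eps^{1/2}$. This follows from \eqref{small}, because $|\bu|\le2k$ wherever the integrand is nonzero. Hence
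\begin{multline}\label{renorm}
\bigg|\int_Q\Big[\rho_\eps\bPhi_k(\bu_\eps)\cdot\partial_t\bphi+\chi_\eps\rho_\eps\bPhi_k(\bu_\eps)\otimes\bu_\eps:\nabla\bphi-\chi_\eps\rho_\eps\D(\bu_\eps):\big(\bPhi_k'(\bu_\eps)\nabla\bphi\big)\\
+\chi_\eps\big(\rho_\eps\bff-\nabla p(\rho_\eps)\big)\cdot\bpsi_\eps\Big]-\int_\Sigma\chi_\eps\rho_\eps\II(\bu_\eps,\bpsi_\eps)\bigg|\le\frac Ck+C_k\eps^{1/2}.
\end{multline}

Let $\eps\to0$ with $k$ fixed. If $\beta$ is bounded and continuous on $\R^d$, Step 1 and Vitali's theorem give
\begin{gather*}
\rho_\eps\beta(\bu_\eps)\to\rho\beta(\bu)\ \text{ in }L^1(Q),\qquad
\chi_\eps\rho_\eps\beta(\bu_\eps)\to\rho\beta(\bu)\ \text{ in }L^1(Q)\text{ and in }L^1(\Sigma),\\
\sqrt{\chi_\eps\rho_\eps}\,\beta(\bu_\eps)\to\sqrt\rho\,\beta(\bu),\qquad\tilde g_\eps\beta(\bu_\eps)\to g\beta(\bu)\quad\text{in }L^2(Q).
\end{gather*}
On $\Sigma$ we have used \eqref{convS1} and \eqref{convS2}. The first line handles the time derivative, the convective term, the force and the boundary term. The second line handles the viscous term and the pressure, since $\T_\eps\rightharpoonup\T$ and $\nabla\tilde g_\eps\rightharpoonup\nabla g$ in $L^2(Q)$, and $\chi_\eps\nabla p(\rho_\eps)=2a\tilde g_\eps\nabla\tilde g_\eps$. Thus \eqref{renorm} yields
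\begin{multline*}
\bigg|\int_Q\Big[\rho\,\bPhi_k(\bu)\cdot\partial_t\bphi+\rho\,\bPhi_k(\bu)\otimes\bu:\nabla\bphi-\rho\,\D(\bu):\big(\bPhi_k'(\bu)\nabla\bphi\big)\\
+\big(\rho\bff-\nabla p(\rho)\big)\cdot\bPhi_k'(\bu)\bphi\Big]-\int_\Sigma\rho\,\II\big(\bu,\bPhi_k'(\bu)\bphi\big)\bigg|\le\frac Ck .
\end{multline*}

Finally, let $k\to\infty$. Then $\bPhi_k(\bu)\to\bu$ and $\bPhi_k'(\bu)\to\mathbb I$ pointwise. The integrand on $Q$ is dominated by $C\big(\rho+\rho|\bu|^2+\rho|\nabla\bu|+g|\nabla g|\big)$. By the explicit form of $\bPhi_k'(\bu)\bphi$, the integrand on $\Sigma$ is dominated by $C\rho\big(1+\II(\bu,\bu)\big)$. Both functions are integrable, so we may pass to the limit. Since $p(\rho)\in L^1(\St;W^{1,1})$ and $\bphi\cdot\bn=0$, we have
\[
-\int_Q\nabla p(\rho)\cdot\bphi=\int_Qp(\rho)\Div\bphi .
\]
This gives \eqref{weak2}, and Theorem~\ref{th:main} is proved.\qed

\section{The case of a steady force}\label{sec:steady}
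If $\bff$ does not depend on time, Theorem~\ref{th:main} provides a $T$-periodic solution for every $T$, but does not say that it is steady. The construction, however, preserves independence of time. By a \emph{steady weak solution} we mean a time-independent pair satisfying Definition~\ref{def:weak}.

\begin{theorem}\label{th:steady}
Let $\gamma\ge1$, $a>0$ and $\bff\in W^{1,\infty}(\Omega;\R^d)$. Then the problem
\[
\left\{
\begin{aligned}
&\Div(\rho\bu)=0,\qquad\Div(\rho\bu\otimes\bu)+\nabla p(\rho)=\Div\big(\rho\,\D(\bu)\big)+\rho\bff&&\text{in }\Omega,\\
&\bu\cdot\bn=0,\qquad\A(\bu)\bn=\boldsymbol0&&\text{on }\partial\Omega,
\end{aligned}\right.
\]
has a steady weak solution with $\int_\Omega\rho=|\Omega|$. It satisfies \eqref{main3} and
\[
\|\rho^{\gamma/2}\|_{H^1}^2+\int_\Omega\rho\big(|\bu|^2+|\nabla\bu|^2\big)+\int_{\partial\Omega}\rho\,\II(\bu,\bu)\le C\big(1+\|\bff\|_{W^{1,\infty}}^2\big),
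\]
where $C$ depends only on $\Omega$, $a$ and $\gamma$.
\end{theorem}

\begin{proof}
Take $T=1$, and let $X_0\subset X$ be the closed subspace of time-independent pairs. If $(\rho,\bmm)\in X_0$, then $\chi$ and $\chi\bH$ are constant in time. By \eqref{duhamel}, so is $\mathsf F(\rho,\bmm)$. Schauder's theorem can therefore be applied in $X_0$, and Proposition~\ref{prop:reg} gives time-independent solutions of \eqref{reg}. Sections~\ref{sec:est} and \ref{sec:proof} apply to them without change, and their limit does not depend on time.
\end{proof}

By the rescaling of Section~\ref{sec:form}, Theorems~\ref{th:main} and \ref{th:steady} give solutions for every viscosity $\nu>0$ and every mass $M>0$. In particular, no relation between the mass and the force is required.

\begin{thebibliography}{99}
\bibitem{AF} A. Abbatiello, E. Feireisl, On the motion of a compressible viscous fluid driven by time periodic inflow/outflow boundary conditions, arXiv:2101.07553.

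\bibitem{AS} P. Antonelli, S. Spirito, Global existence of finite energy weak solutions of quantum Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} 225 (2017), 1161--1199.

\bibitem{AMP} \v{S}. Axmann, P.B. Mucha, M. Pokorn\'y, Steady solutions to viscous shallow water equations. The case of heavy water, \emph{Commun. Math. Sci.} 15 (2017); arXiv:1607.04175.

\bibitem{BGP} D. Bonheure, G.P. Galdi, C. Patriarca, Forced oscillations of a spring-mounted body by a viscous liquid: rotational case, arXiv:2504.07716.

\bibitem{BD1} D. Bresch, B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, \emph{Comm. Math. Phys.} 238 (2003), 211--223.

\bibitem{BD2} D. Bresch, B. Desjardins, On the existence of global weak solutions to the Navier--Stokes equations for viscous compressible and heat conducting fluids, \emph{J. Math. Pures Appl.} 87 (2007), 57--90.

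\bibitem{BDG} D. Bresch, B. Desjardins, D. G\'erard-Varet, On compressible Navier--Stokes equations with density dependent viscosities in bounded domains, \emph{J. Math. Pures Appl.} 87 (2007), 227--235.

\bibitem{BDZ} D. Bresch, B. Desjardins, E. Zatorska, Two-velocity hydrodynamics in fluid mechanics: Part II, \emph{J. Math. Pures Appl.} 104 (2015), 801--836.

\bibitem{BVY} D. Bresch, A.F. Vasseur, C. Yu, Global existence of entropy-weak solutions to the compressible Navier--Stokes equations with non-linear density dependent viscosities, \emph{J. Eur. Math. Soc.} 24 (2022), 1791--1837.

\bibitem{CT} H. Cai, Z. Tan, Weak time-periodic solutions to the compressible Navier--Stokes equations, \emph{Acta Math. Sci. Ser. B} 36 (2016), 499--513.

\bibitem{CS} L. Chupin, R. Sart, Existence result for stationary compressible fluids and asymptotic behavior in thin films, arXiv:0906.1509.

\bibitem{FMPS} E. Feireisl, \v{S}. Matu\v{s}\r{u}-Ne\v{c}asov\'a, H. Petzeltov\'a, I. Stra\v{s}kraba, On the motion of a viscous compressible fluid driven by a time-periodic external force, \emph{Arch. Ration. Mech. Anal.} 149 (1999), 69--96.

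\bibitem{FMNP} E. Feireisl, P.B. Mucha, A. Novotn\'y, M. Pokorn\'y, Time-periodic solutions to the full Navier--Stokes--Fourier system, \emph{Arch. Ration. Mech. Anal.} 204 (2012), 745--786.

\bibitem{Ju} A. J\"ungel, Global weak solutions to compressible Navier--Stokes equations for quantum fluids, \emph{SIAM J. Math. Anal.} 42 (2010), 1025--1045.

\bibitem{LV} I. Lacroix-Violet, A.F. Vasseur, Global weak solutions to the compressible quantum Navier--Stokes equation and its semi-classical limit, \emph{J. Math. Pures Appl.} 114 (2018), 191--210.

\bibitem{LX} J. Li, Z. Xin, Global existence of weak solutions to the barotropic compressible Navier--Stokes flows with degenerate viscosities, arXiv:1504.06826.

\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics. Vol. 2: Compressible Models}, Oxford University Press, 1998.

\bibitem{PW} P.I. Plotnikov, W. Weigant, Steady 3D viscous compressible flows with adiabatic exponent $\gamma\in(1,\infty)$, \emph{J. Math. Pures Appl.} 104 (2015), 58--82.

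\bibitem{ST} N. Stevenson, I. Tice, Stationary wave solutions to two dimensional viscous shallow water equations: theory of small and large solutions, arXiv:2502.11899.

\bibitem{Ta} M.E. Taylor, \emph{Partial Differential Equations I. Basic Theory}, 2nd ed., Springer, 2011.

\bibitem{Va} A. Valli, Periodic and stationary solutions for compressible Navier--Stokes equations via a stability method, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 10 (1983), 607--647.

\bibitem{VY} A.F. Vasseur, C. Yu, Existence of global weak solutions for 3D degenerate compressible Navier--Stokes equations, \emph{Invent. Math.} 206 (2016), 935--974.
\end{thebibliography}

\end{document}
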